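\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\hK}{\hat K}
\newcommand{\Loss}{\mathcal{L}}

\begin{document}

\title{Returning to Old Ideas:\\ Problem Solving under an Arbitrary Prior on Difficulty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent pays to brainstorm approaches to a problem and divides effort among them while learning how hard the problem is. \citet{wu} studies this correlated bandit with two levels of difficulty. I allow an arbitrary prior and an arbitrary history. When harder problems call for more patience, as they do in Wu's exponential model, a policy is optimal if and only if it equalizes effort and times each brainstorm as if it were the last. The resulting effort thresholds increase and maximize explicit functions of one variable. They need not be the smallest roots of the first-order condition, contrary to Wu's main theorem. I give a counterexample and the exact condition under which that rule is right for every prior. When harder problems call for less patience, no approach is ever revisited. Together these results remove the patience assumption from the two-level model. With more levels and neither ordering, optimal behavior can approximate any finite sequence of thresholds.
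\end{abstract}

\section{Introduction}
\begin{quote}
\textit{If at first you don't succeed, try, try again.}
\hspace*{\fill}{\small--- Proverb}
\end{quote}

The proverb does not say what to try. A researcher whose first three ideas have failed can look for a fourth or go back to the first three. Her choice depends on what the failures have taught her about the problem. If they suggest that any solution will take a long time, she may have dropped her early ideas too soon. If they suggest that good ideas are rare, she may need more of them. When should she go back, and for how long?

\citet{wu} poses this question in a model with costly brainstorming and an unknown level of difficulty that is common to all approaches. His main theorem concerns a problem that is either easy or hard. It states that an agent with $n$ approaches brings each of them up to an effort threshold $K_n$ and then brainstorms again, that these thresholds increase, and that $K_n$ is the smallest root of a first-order condition. He extends the statement to other success technologies, still with two levels, under the assumption that the hard problem calls for more patience.

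I study the same decision problem with any prior over difficulty. Theorem \ref{thm:main} describes all optimal policies, from every history, under a many-level form of the patience assumption. The agent should time each brainstorm as though she could never brainstorm again. The dynamic problem thus splits into separate maximizations in one variable, and its value is the sum of their values. In the exponential model the patience assumption holds automatically, so the theorem covers every prior on the success rate.

These maximizations can have several local solutions, and the first need not be the best. Theorem \ref{thm:root} shows that the smallest-root rule is correct for every two-point prior exactly when a simple inequality between two hazard rates holds. Example \ref{ex} is a case in which the rule prescribes a third approach and the optimal policy stops at two. Wu's qualitative conclusion, that the agent alternates between new and old approaches, survives the correction.

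I then drop the patience assumption. If harder problems call for less patience, Theorem \ref{thm:reverse} shows that the agent never returns to an old approach, whatever the prior. With two ordered levels of difficulty, one of the two cases always applies. With more levels, Theorem \ref{thm:any} shows that some such assumption is needed: without one, the thresholds can follow any finite pattern.

Section \ref{sec:model} sets out the model. Section \ref{sec:analysis} solves it under the patience assumption, Section \ref{sec:ext} removes that assumption, and Section \ref{sec:end} concludes. Proofs are in the appendix.

\subsection{Related Literature}
The closest work is \citet{wu}. The model, the marginal expression $\phi$ below, the equalization of effort, and the patience assumption for two levels are his. My Lemma \ref{lem:descent} adapts an interchange from his proof that thresholds increase. The separation into global maximizations, the treatment of general priors and histories, and Theorems \ref{thm:root}--\ref{thm:any} are new. No proof below relies on his results.

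A second strand lets the agent add independent arms to a bandit, so that the index methods of \citet{gittins} apply. In \citet{sadler}, an agent works through successive ideas using the exponential technology of \citet{krc}. \citet{fp} show that alternatives are replaced when the technology for finding new ones is stationary or improving. When it deteriorates, old alternatives are revisited and each expansion is treated as the last. Theorems \ref{thm:main} and \ref{thm:reverse} give an analogous dichotomy for correlated arms. Here effort on any arm changes the value of all the others, so their index theorem is unavailable. Learning about a common distribution during search goes back at least to \citet{rothschild}.

Finally, the objectives that arise here need not be quasiconcave. To compare their maximizers I use a form of the interval dominance argument of \citet{qs}, together with a separate comparison that accounts for the dilution of effort across more approaches.

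\section{Baseline Model}\label{sec:model}

\paragraph{Exposition} Time is continuous. The problem has an unobserved type $\theta$, drawn from a prior $\mu$ on an arbitrary measurable space. The agent can pay $c>0$ at any time to obtain a new approach, and she divides one unit of effort per unit of time among the approaches she has. Given $\theta$, approaches are independent. One that has absorbed effort $K$ succeeds at rate $h_\theta(K)$ per unit of further effort, so it survives effort $K$ with probability $S_\theta(K)=\exp(-\int_0^Kh_\theta)$.

I assume that $h_\theta:[0,\infty)\to[0,\infty)$ is continuous, measurable in $\theta$, and either strictly decreasing or constant. To avoid a trivial case, it is strictly decreasing with positive probability.

\paragraph{Payoffs} The first success ends the problem and is worth $1$. The agent discounts at rate $r>0$. It is convenient to fold discounting into the technology by writing
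\[\eta_\theta(K)=r+h_\theta(K),\qquad X_\theta(K)=e^{-rK}S_\theta(K).\]
I often omit the subscript $\theta$, and $\E$ always denotes expectation under the prior.

\paragraph{States and Strategies} A state $s=(s_1,\dots,s_N)$ lists the effort spent on each approach. As in \citet{wu}, the agent brainstorms at time zero, so the initial state is $(0)$. Write
\[\us=\min_is_i,\qquad m_s(u)=\#\{i:s_i\le u\},\qquad \Pi_\theta(s)=\prod_iX_\theta(s_i).\]
Let $s\vee u$ be the state with entries $\max\{s_i,u\}$. For $n\ge N$, let $s^n$ be $s$ padded with zeros to length $n$.

The agent sees only failures until the problem ends. A policy from $s$ therefore consists of brainstorming times $0\le t_N\le t_{N+1}\le\dots\le\infty$ and a measurable allocation of effort, which together give a path $s(t)$. Its \emph{loss} is
\begin{equation}\label{eq:loss}
\Loss=\E\Big[\int_0^\infty r\,\Pi_\theta(s(t))\dd t+c\sum_{n:\,t_n<\infty}\Pi_\theta(s(t_n))\Big].
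\end{equation}
The expected payoff conditional on reaching $s$ is $1-\Loss/\E[\Pi_\theta(s)]$, so the agent minimizes the loss. Infinitely many brainstorms in bounded time give infinite loss. Because \eqref{eq:loss} is additive along the path, every continuation of an optimal policy is optimal.

A \emph{threshold policy} is given by numbers $K_N,K_{N+1},\ldots\in[0,\infty]$. In \emph{stage} $n$, the agent has $n$ approaches and splits effort equally among the least-worked ones. She brainstorms as soon as every approach has effort at least $K_n$. I call the least effort at any moment the \emph{level}. Unless stated otherwise, an immediate brainstorm is recorded as a threshold of $0$, and an infinite threshold is followed by infinite thresholds.

\paragraph{Discussion} The leading case is the \emph{exponential model}. Each approach is valid with probability $\nu_0\in(0,1)$, a valid approach succeeds at the unknown rate $\theta=\lambda\ge0$, and
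\[S_\lambda(K)=1-\nu_0+\nu_0e^{-\lambda K}.\]
Theorems 1 and 1b of \citet{wu} treat a prior with mass $\delta_0$ on $\lambda_H$ and $1-\delta_0$ on $\lambda_E>\lambda_H$. His Theorem 1c draws each approach's rate from one of two distributions ordered by stochastic dominance. Any distribution of rates with finite mean satisfies my assumptions.

\section{Decision Problem Analysis}\label{sec:analysis}
The allocation of effort can be settled for every prior, which leaves only the thresholds.

\begin{lemma}\label{lem:equal}
Fix the brainstorming times. Splitting effort equally among the least-worked approaches minimizes $\Pi_\theta(s(t))$ for every $t$ and $\theta$. An optimal policy exists from every state, and every optimal policy is a threshold policy.
\end{lemma}

\subsection{Benchmark: Known Difficulty}
Brainstorming an approach and working on it for time $K$ incurs the loss
\[A_\theta(K)=c+r\int_0^KX_\theta(u)\dd u\]
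and multiplies all later losses by $X_\theta(K)$. Repeating this forever incurs $A/(1-X)$, whose derivative is $-X\phi/(1-X)^2$, where
\begin{equation}\label{eq:phi}
\phi_\theta(K)=\eta_\theta(K)A_\theta(K)-r\big(1-X_\theta(K)\big).
\end{equation}
This is a rearrangement of Wu's function $\phi_\theta$. Since $A'=rX$ and $X'=-\eta X$,
\begin{equation}\label{eq:dphi}
\phi_\theta(0)=c\,\eta_\theta(0)>0,\qquad \mathrm{d}\phi_\theta=A_\theta\dd h_\theta .
\end{equation}
Hence $\phi_\theta$ is positive below some $\hK_\theta\in(0,\infty]$ and negative above it. The ratio $A/(1-X)$ is minimized at $\hK_\theta$, and I call its minimum $L_\theta^*$. If $\hK_\theta$ is finite, then $L_\theta^*=r/\eta_\theta(\hK_\theta)$. The number $\hK_\theta$ is the threshold of an agent who knows $\theta$, and it measures the patience that type $\theta$ calls for.

\subsection{Learning About Difficulty}
\begin{assumption}[Difficulty Requires Patience, DRP]
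If $\hK_\theta<\hK_{\theta'}$, then $S_\theta(K)\le S_{\theta'}(K)$ for all $K$. DRP is \emph{strict} if the last inequality is strict for all $K>0$.
\end{assumption}

With two types, this follows from the assumptions of Wu's Theorem 1c. Define
\begin{equation}\label{eq:G}
g(u;s)=\E\big[\Pi_\theta(s\vee u)\,\phi_\theta(u)\big],\qquad G(K;s)=-\int_K^\infty m_s(u)\,g(u;s)\dd u,
\end{equation}
with $G(\infty;s)=0$. Let $\Loss_0(s)=\E\int_0^\infty r\,m_s(u)\Pi_\theta(s\vee u)\dd u$ be the loss from equalizing effort and never brainstorming. By Lemma \ref{lem:sum} below, $G(K;s)$ is the gain over that policy from brainstorming exactly once, at threshold $K$. From the initial state, $G(\cdot;s^n)$ is
\begin{equation}\label{eq:Gn}
G_n(K)=-n\int_K^\infty e^{-rnu}\,\E\big[S_\theta(u)^n\phi_\theta(u)\big]\dd u .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose DRP holds, and fix any prior and any state $s$ with $N$ approaches. A policy is optimal from $s$ if and only if it is a threshold policy with
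\[K_n\in\arg\max_{K\in[0,\infty]}G(K;s^n)\qquad\text{for all }n\ge N .\]
Every such sequence is nondecreasing, and the minimal loss is
\[\Loss_0(s)-\sum_{n\ge N}\max_KG(K;s^n).\]
If DRP is strict and $\hK_\theta$ is not almost surely constant, then $K_n<K_{n+1}$ whenever $0<K_n<\infty$.
\end{theorem}

The proof has three steps. The first is an accounting identity, which does not need DRP.

\begin{lemma}\label{lem:sum}
(i) Fix the second threshold $b$ and all later thresholds of a policy from $s$. As a function of the first threshold $K\in[0,b]$, the loss is a constant minus $G(K;s)$.

(ii) A policy with nondecreasing thresholds, not all zero, has loss $\Loss_0(s)-\sum_nG(K_n;s^n)$.
\end{lemma}

The second step shows that the separate maximizers are automatically in order.

\begin{lemma}\label{lem:order}
Suppose DRP holds. If $b>\us$ maximizes $G(\cdot;s)$ and $a$ maximizes $G(\cdot;(s,0))$, then $a\ge b$.
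\end{lemma}

The third step, applied by induction on the number of brainstorms allowed, excludes policies whose thresholds fall.

\begin{lemma}\label{lem:descent}
Suppose DRP holds. Consider a policy from $s$ with finite loss and first threshold $b\in(\us,\infty)$, whose second threshold $a$ maximizes $G(\cdot;(s\vee b,0))$. If $a<b$, then some policy with the same number of brainstorms has strictly smaller loss.
\end{lemma}

\subsubsection{Discussion and Intuition}
\paragraph{Why Thresholds Rise} An extra approach affects the timing of the next brainstorm in two ways. Its failure shifts beliefs toward harder types, which under DRP are the patient ones. It also dilutes effort, so the level rises more slowly and the existing approaches stay productive for longer. Both effects favor waiting. The proof of Lemma \ref{lem:order} compares delays of equal calendar length, which makes the second effect favorable for each type separately.

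\paragraph{Perseverance} In the exponential model no restriction on the shape of the prior is needed.

\begin{corollary}\label{cor:exp}
Consider the exponential model with any nondegenerate prior on $[0,\infty)$ such that $c<\nu_0\E[\lambda/(r+\lambda)]$. From the initial state, the optimal policies are exactly the threshold policies with $K_n\in\arg\max G_n$ for all $n$. The thresholds increase strictly while finite, and they converge to $\hK_{\underline\lambda}$, where $\underline\lambda$ is the lowest rate in the support of $\mu$. All thresholds are finite if and only if $\mu(\{0\})=0$.
\end{corollary}

Thus the agent never stops brainstorming unless the problem is impossible with positive probability. This holds however much weight the prior places on rates near zero.

\subsection{Selecting the Root}
In the exponential model with two rates, the first-order condition for \eqref{eq:Gn} is
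\begin{equation}\label{eq:foc}
\delta_0S_H(K)^n\phi_H(K)+(1-\delta_0)S_E(K)^n\phi_E(K)=0 .
\end{equation}
\citet{wu} states that $K_n$ is the smallest root of \eqref{eq:foc}. His argument observes that, where the left side is negative, a slightly earlier brainstorm is better. This rules out brainstorming at such a level. It does not rule out working through that level in order to brainstorm much later, or never.

\begin{theorem}\label{thm:root}
Fix $\lambda_E>\lambda_H\ge0$ and $c<\nu_0\lambda_E/(r+\lambda_E)$, so that $\hK_E$ is finite.
\begin{enumerate}
\item If $h_E(\hK_E)\le h_H(\hK_E)$, then for every $\delta_0\in(0,1)$ and every $n$, equation \eqref{eq:foc} has at most one root. The optimal threshold is that root, or $\infty$ if there is none.
\item If $h_E(\hK_E)>h_H(\hK_E)$, then for every sufficiently large $n$ there is an open interval of priors $\delta_0$, all satisfying $c<\nu_0\E[\lambda/(r+\lambda)]$, for which the smallest root of \eqref{eq:foc} exists and does not maximize $G_n$. For these priors the smallest-root policy is strictly suboptimal.
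\end{enumerate}
\end{theorem}

The second case applies whenever $\lambda_H$ is small. Failure at levels just above $\hK_E$ is then still evidence that the problem is hard, so further work can remove the agent's reason to brainstorm. The error can occur as early as $n=2$.

\begin{example}\label{ex}
Let $r=\lambda_E=1$, $\lambda_H=0$, $\nu_0=9/10$, $c=1/100$ and $\delta_0=2/5$, and put $y=e^{-K}$. By formula \eqref{eq:closed} in the appendix, $S_E\phi_E=(-44+108y-45y^2)/1000$ and $\phi_H=1/100$. For $n=2$, the left side of \eqref{eq:foc} is $\frac35\cdot10^{-4}p(y)$, and $G_2=-\frac65\cdot10^{-4}y^2Q(y)$, where
\[p(y)=\tfrac{68}{3}-288y+927y^2-405y^3,\qquad Q(y)=\tfrac{34}{3}-96y+\tfrac{927}{4}y^2-81y^3 .\]
Since $p(1)>0$ and $p(1/6)=-35/24$, equation \eqref{eq:foc} has a root below $\log6$.

However, $Q>0$ on $[0,1]$. For $y\le1/3$, $Q(y)\ge\frac{34}3-96y+\frac{819}4y^2$, and this quadratic has discriminant $-66$. On $[1/3,1]$, $Q'$ is concave and positive at both ends, so $Q$ increases. Hence $G_2(K)<0=G_2(\infty)$ for every finite $K$, and a third approach is never optimal.

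This contradicts Wu's Theorem 1b. The root below $\log 6$ and the inequality $G_2<0$ on $[0,\log6]$ persist for small $\lambda_H>0$, so the example also contradicts his Theorem 1.
\end{example}

\section{Robustness and Extensions}\label{sec:ext}
\subsection{When Difficulty Requires Breadth}
DRP can fail in natural settings. Suppose the rate $\lambda$ is known, but the fraction of valid approaches is either $\nu_H$ or $\nu_E>\nu_H$. If $c<\nu_H\lambda/(r+\lambda)$ and $\nu_E$ is close to one, then \eqref{eq:closed} gives $\hK_H<\hK_E$. It is the easy problem that rewards persistence, because almost any approach to it eventually works.

\begin{assumption}[Difficulty Requires Breadth, DRB]
If $\hK_\theta<\hK_{\theta'}$, then $S_\theta(K)\ge S_{\theta'}(K)$ for all $K$.
\end{assumption}

\begin{theorem}\label{thm:reverse}
Suppose DRB holds, and fix any prior and any state. No optimal policy works on an approach after brainstorming a newer one. From the initial state, optimal thresholds are nonincreasing, and they are exactly the nonincreasing sequences that minimize
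\[\sum_{n\ge1}\E\Big[A_\theta(K_n)\prod_{j<n}X_\theta(K_j)\Big].\]
\end{theorem}

The proof is not a mirror image of the proof of Theorem \ref{thm:main}, because dilution still favors waiting. It bounds how much a hard type loses from excess patience by how much evidence that patience produces about the type (Lemma \ref{lem:pair}). With two types, the two theorems cover all cases.

\begin{corollary}\label{cor:two}
Suppose there are two types, each with positive probability, and $S_E(K)<S_H(K)$ for all $K>0$. If $\hK_H>\hK_E$, Theorem \ref{thm:main} applies with strict DRP. Otherwise Theorem \ref{thm:reverse} applies. In particular, an optimal policy from the initial state that brainstorms a second approach later returns to the first, absent success, if and only if $\hK_H>\hK_E$.
\end{corollary}

\subsection{Broader Notions of Difficulty}
One might hope for a description of the thresholds' shape that needs no link between difficulty and patience. The next result rules this out over any finite number of stages, even when types are ranked by stochastic dominance.

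\begin{theorem}\label{thm:any}
Fix $r>0$, $c\in(0,1)$, numbers $a_1,\dots,a_N>0$, and $\varepsilon>0$. There is a prior on $N$ types, whose distributions of success rates are ordered by first-order stochastic dominance, such that every optimal policy from the initial state has $|K_n-a_n|\le\varepsilon$ for all $n\le N$.
\end{theorem}

\section{Discussion and Future Work}\label{sec:end}
Learning that a problem is hard does not by itself send an agent back to old ideas. She goes back when harder problems reward patience, and she can then plan one brainstorm at a time. When harder problems reward breadth, she never goes back.

Two limitations remain. Under DRB, Theorem \ref{thm:reverse} reduces the problem to one without recall but does not give the thresholds in closed form. Outside the two ordered cases I have no formula for them. Theorem \ref{thm:any} does not preclude results for particular families, such as an arbitrary prior on the fraction of valid approaches. I have also not examined the continuum limit or the contracting problem in \citet{wu}.

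\appendix
\section{Appendix: Omitted Proofs}
\subsection{Preliminaries}
\paragraph{Regularity} We have $c\le A\le1+c$. The density $Sh$ is nonincreasing and integrates to at most one, so $X(u)\eta(u)\le r+1/u$. Since $\Pi(s\vee u)\le X(u)$, dominated convergence shows that $g(\cdot;s)$ is continuous on $(0,\infty)$. Also
\[\frac{\mathrm d}{\mathrm du}\Pi(s\vee u)=-m_s(u)\eta(u)\Pi(s\vee u)\quad\text{a.e.},\]
so $\int_0^\infty m_s(u)\Pi(s\vee u)|\phi(u)|\dd u\le2+c$. This justifies the uses of Fubini's theorem below and makes $G(\cdot;s)$ continuous on $[0,\infty]$. A maximizer $a\in(\us,\infty)$ of $G(\cdot;s)$ satisfies $g(a;s)=0$.

Since $\phi\ge r(c-1+X)$, we have $\liminf_{u\downarrow0}g(u;s)\ge rc\,\E[\Pi(s)]>0$. Hence
\begin{equation}\label{eq:positive}
\text{if }\us=0,\text{ then }G(\cdot;s)\text{ is strictly increasing near }0.
\end{equation}

\paragraph{Truncation} Suppose $t_n\to\infty$. Follow the policy until $t_n$ and never brainstorm from then on. The loss after $t_n$ is at most $e^{-rt_n}$, so the losses of these truncated policies converge to the loss of the original policy.

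\paragraph{Interchange} Suppose a policy works for time $\epsilon$ at levels $u(t)$ along a path $s(t)$, then brainstorms and works on the new approach for time $v$. Reversing the order of these two blocks leads to the same state. It changes the loss of type $\theta$ by
\begin{align}
&\big[\Pi(s(0))-\Pi(s(\epsilon))\big]A(v)-\big(1-X(v)\big)\int_0^\epsilon r\Pi(s(t))\dd t\notag\\
&\qquad=\int_0^\epsilon\Pi(s(t))\Big[\phi(v)-\big(h(v)-h(u(t))\big)A(v)\Big]\dd t .\label{eq:swap}
\end{align}
The first line shows that this is $O(\epsilon)$, uniformly in $\theta$, when the levels stay away from zero.

\subsection{Omitted Proofs in Section \ref{sec:analysis}}
\begin{proof}[Proof of Lemma \ref{lem:equal}]
Let $x(t)$ be the equalizing path and $y(t)$ any other path with the same brainstorming times, finitely many of which lie in any bounded interval. I claim that for all $t$ and $u$,
\[\sum_i(x_i(t)-u)^+\le\sum_i(y_i(t)-u)^+ .\]
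If $x$ does no work above level $u$ before $t$, the left side keeps its initial value, and the right side cannot fall. Otherwise let $t'\le t$ be the end of the last such work. Every approach available just before $t'$ has $x_i(t')\ge u$. Summing over those approaches, the left side equals $\sum(x_i(t')-u)=\sum(y_i(t')-u)$, which is at most the right side.

Total efforts agree, so $y(t)$ majorizes $x(t)$. Therefore $\sum H(x_i(t))\ge\sum H(y_i(t))$ for every concave $H$, and the inequality is strict for strictly concave $H$ unless $y(t)$ is a permutation of $x(t)$ \citep{moa}. Taking $H=-\log X_\theta$ proves the first claim.

By continuity in $t$, an optimal path must be a permutation of $x(t)$ at every time. It then equals $x(t)$. Indeed, if the two agree at the start $s'$ of a stage and the level is now $u$, then $y(t)\ge s'\vee u=x(t)$ entry by entry, and the sums agree.

Under equalizing, the loss up to and including the $k$th brainstorm is continuous in the brainstorming times. The total loss is the supremum of these partial losses. It is therefore lower semicontinuous on the compact set of nondecreasing sequences in $[0,\infty]$, and it attains its minimum.
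\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Write $m=m_s$ and $\Pi(u)=\Pi(s\vee u)$. For every $K\le b$, the second stage ends at the state $(s\vee b,b)$. The loss of type $\theta$ until then is
\[\int_0^Krm\Pi\dd u+\Pi(K)A(K)+\int_K^br(m+1)\Pi X\dd u .\]
Its derivative in $K$ is
\[rm\Pi-m\eta\Pi A+r\Pi X-r(m+1)\Pi X=-m\Pi\phi,\]
which proves (i). Taking $b=\infty$ shows that one brainstorm at threshold $K$ gives loss $\Loss_0(s)-G(K;s)$.

For (ii), compare the policy that stops brainstorming after threshold $K_{n-1}$ with the one that stops after $K_n$. Since thresholds are nondecreasing, both reach $s^n\vee K_n$ along the same path. The second saves $G(K_n;s^n\vee K_n)=G(K_n;s^n)$. Sum over $n$ and use truncation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Suppose $a<b$. For $v\in[a,b]$ let
\[\Delta_\theta(v)=\int_v^bm_s(u)\Pi_\theta(s\vee u)\phi_\theta(u)\dd u .\]
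Then $\E[\Delta(v)]=G(b;s)-G(v;s)\ge0$ for every such $v$.

\textbf{Step 1: $\E[X(a)\Delta(a)]\ge0$.} Fix $x\in(0,1)$ and let $U=\{\theta:X_\theta(a)>x\}$. By DRP, $\hK_\theta\ge\hK_{\theta'}$ whenever $\theta\in U$ and $\theta'\notin U$. So there is a $v\in[a,b]$ such that $\phi_\theta\ge0$ on $(a,v)$ for $\theta\in U$, and $\phi_\theta\le0$ on $(v,b)$ for $\theta\notin U$. Therefore
\[\E[\Delta(a)\mathbf 1_U]\ge\E[\Delta(v)\mathbf 1_U]\ge\E[\Delta(v)]\ge0 .\]
Integrating over $x$ gives the claim.

\textbf{Step 2: Delays of equal length.} Let $u(t)$ and $\tilde u(t)$ be the levels after time $t$ of equalizing from $s\vee a$ and from $(s\vee a,a)$. They satisfy
\[\int_a^{u(t)}m_s=t=\int_a^{\tilde u(t)}(m_s+1),\]
so $\tilde u(t)<u(t)$ for $t>0$. Let $T=\int_a^bm_s\in(0,\infty]$, and define
\[P(t)=\Pi(s\vee a)\,e^{-\int_0^t\eta(u(t'))\dd t'},\qquad \tilde P(t)=\Pi(s\vee a)\,e^{-\int_0^t\eta(\tilde u(t'))\dd t'} .\]
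Since hazards are nonincreasing, $\tilde P\le P$.

Put $\psi=c\eta-\phi$. By \eqref{eq:dphi}, $\psi(0)=0$ and $\mathrm d\psi=-(A-c)\dd h$. So $\psi$ is nonnegative and nondecreasing, and it is strictly increasing when $h$ is strictly decreasing. Now
\begin{align*}
\Delta(a)=\int_0^TP(t)\phi(u(t))\dd t&=c\big(P(0)-P(T)\big)-\int_0^TP(t)\psi(u(t))\dd t,\\
\tilde\Delta:=\int_0^T\tilde P(t)\phi(\tilde u(t))\dd t&=c\big(P(0)-\tilde P(T)\big)-\int_0^T\tilde P(t)\psi(\tilde u(t))\dd t .
\end{align*}
Comparing term by term gives $\tilde\Delta_\theta\ge\Delta_\theta(a)$, strictly when $h_\theta$ is strictly decreasing. By Step 1,
\[G(\tilde u(T);(s,0))-G(a;(s,0))=\E[X(a)\tilde\Delta]>\E[X(a)\Delta(a)]\ge0 .\]
This contradicts the choice of $a$.
\end{proof}

The next two proofs use the following consequence of DRP. Fix $a\in(0,\infty)$. Either $\phi_\theta(a)\ge0$ for all $\theta$, or $\kappa=\sup\{X_\theta(a):\hK_\theta<a\}$ is positive and
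\begin{equation}\label{eq:cross}
\big(X_\theta(a)-\kappa\big)\phi_\theta(a)\ge0\quad\text{for all }\theta .
\end{equation}
In both cases, for positive weights $w_\theta\le X_\theta(a)$,
\begin{equation}\label{eq:tilt}
\E[wX(a)\phi(a)]\le0\quad\Longrightarrow\quad\E[w\phi(a)]\le0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Let $w=\Pi(s\vee b)$. By \eqref{eq:positive}, $a>0$, so the first-order condition gives $\E[wX(a)\phi(a)]=0$. By \eqref{eq:tilt}, $\E[w\phi(a)]\le0$. Interchange the last $\epsilon$ of work in the first stage with the block that brainstorms and works for time $a$. By \eqref{eq:swap}, the loss changes by
\[\epsilon\,\E\big[w\phi(a)-w\,(h(a)-h(b))A(a)\big]+o(\epsilon),\]
which is negative for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a sequence with $K_n\in\arg\max G(\cdot;s^n)$ a \emph{selection} from $s$. Selections are nondecreasing by Lemma \ref{lem:order}, and $K_{N+1}>0$ by \eqref{eq:positive}. By Lemma \ref{lem:sum}, every selection has the loss stated in the theorem.

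\textbf{Sufficiency.} Allow at most $M$ brainstorms. I show by induction on $M$, for all states at once, that the first $M$ terms of any selection are optimal. For $M=0$ this is Lemma \ref{lem:equal}. For $M\ge1$, an optimal threshold policy exists by compactness. Let $b$ be its first threshold.

If $b$ is finite, the induction hypothesis lets us replace the continuation by the first $M-1$ terms of a selection from $(s\vee b,0)$. The policy remains optimal, so by Lemma \ref{lem:descent} its second threshold is at least $b$. Whether or not $b$ is finite, some optimal policy therefore has nondecreasing thresholds. By Lemma \ref{lem:sum}, its loss is at least
\[\Loss_0(s)-\sum_{n=N}^{N+M-1}\max_KG(K;s^n).\]
The first $M$ terms of any selection attain this bound, which completes the induction. By truncation, the constrained minima converge to the unconstrained minimum as $M\to\infty$. So every selection is optimal.

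\textbf{Necessity.} Take an optimal policy, which is a threshold policy by Lemma \ref{lem:equal}. Replace its continuation after the first brainstorm by a selection. The result is optimal, and its thresholds are nondecreasing by Lemma \ref{lem:descent}. Comparing Lemma \ref{lem:sum}(ii) with the minimal loss shows that the first threshold maximizes $G(\cdot;s)$.

The same argument applies at the start of every stage of the original policy. Lemma \ref{lem:descent} then shows that all of its thresholds are nondecreasing. Lemma \ref{lem:sum}(ii) shows that each $K_n$ maximizes $G(\cdot;s^n)$.

\textbf{Strictness.} Suppose $K_n=K_{n+1}=a\in(0,\infty)$, and let $w=\Pi(s^n\vee a)$. The first-order conditions give $\E[w\phi(a)]=\E[wX(a)\phi(a)]=0$. Since $\hK_\theta$ is not almost surely equal to $a$, the function $\phi_\theta(a)$ takes each sign with positive probability. By \eqref{eq:cross}, $X_\theta(a)=\kappa$ almost surely on both of these events. This contradicts strict DRP.
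\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
In general $\psi(K)=r\int_0^KX(u)\big(h(u)-h(K)\big)\dd u$. In the exponential model, substituting and integrating by parts gives
\begin{equation}\label{eq:closed}
\frac{S_\lambda(K)\phi_\lambda(K)}{\nu_0(1-\nu_0)}=c\Big[\frac r{\nu_0}+\frac{(r+\lambda)e^{-\lambda K}}{1-\nu_0}\Big]-B,\qquad B=\lambda^2\int_0^Ke^{-\lambda u}(1-e^{-ru})\dd u .
\end{equation}
For $\lambda,K>0$, both
\[B=\int_0^{\lambda K}e^{-x}\lambda(1-e^{-rx/\lambda})\dd x\quad\text{and}\quad\frac{Be^{\lambda K}}{r+\lambda}=\frac{\lambda^2}{r+\lambda}\int_0^Ke^{\lambda(K-u)}(1-e^{-ru})\dd u\]
are strictly increasing in $\lambda$. Dividing \eqref{eq:closed} by $B$ shows that $\phi_\lambda(K)\le0$ implies $\phi_{\lambda'}(K)<0$ for $\lambda'>\lambda$. So $\hK_\lambda$ is nonincreasing, and strictly decreasing where finite, as in Wu's Proposition 2. Strict DRP follows.

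Moreover $\phi_\lambda(\infty)=r\big(c-\nu_0\lambda/(r+\lambda)\big)$. The cost condition therefore makes $\hK_\lambda$ finite with positive probability, and so it is not almost surely constant. Theorem \ref{thm:main} gives the characterization and strict monotonicity.

If $\mu(\{0\})=0$, then by bounded convergence
\[\E[S_\lambda(K)^n\phi_\lambda(K)]\to(1-\nu_0)^n\,r\,\E\Big[c-\frac{\nu_0\lambda}{r+\lambda}\Big]<0\qquad\text{as }K\to\infty .\]
So $G_n(K)>0$ for large $K$, and $K_n$ is finite. Suppose instead that $\mu(\{0\})>0$ and $K_1<\infty$. Since $\phi\ge-r$, for all $K\ge K_1$,
\[\E[S_\lambda(K)^n\phi_\lambda(K)]\ge rc\,\mu(\{0\})-r\,\E\big[S_\lambda(K_1)^n\mathbf 1_{\lambda>0}\big].\]
The right side is positive for large $n$, and then $K_n=\infty$.

Finally, $G_n$ is strictly decreasing above $\hK_{\underline\lambda}$, so $K_n\le\hK_{\underline\lambda}$. Suppose $K_n\uparrow\bar K<\hK_{\underline\lambda}$. Choose $\gamma>0$ and $\lambda'>\lambda''>\underline\lambda$ such that $\phi_\lambda(\bar K)\ge\gamma$ on $[\underline\lambda,\lambda']$. The first-order condition gives
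\[0\ge\gamma\,\mu([\underline\lambda,\lambda''])\,S_{\lambda''}(K_n)^n-rS_{\lambda'}(K_n)^n .\]
This fails for large $n$, because $S_{\lambda'}/S_{\lambda''}$ is bounded below one on $[K_1,\bar K]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Let $\rho=S_E/S_H$ and $o=\delta_0/(1-\delta_0)$. The derivative $G_n'$ has the sign of $o\phi_H+\rho^n\phi_E$, which is positive on $[0,\hK_E]$.

\textbf{Case 1.} Here $\lambda_H>0$. The ratio
\[\frac{h_E(K)}{h_H(K)}=\frac{\lambda_E}{\lambda_H}\cdot\frac{\nu_0+(1-\nu_0)e^{\lambda_HK}}{\nu_0+(1-\nu_0)e^{\lambda_EK}}\]
is decreasing in $K$. So $h_E\le h_H$ on $[\hK_E,\infty)$, and $\rho$ is nondecreasing there. On this interval $\phi_E\le0$, and both $\phi_E$ and $\phi_H$ are strictly decreasing. Hence $o\phi_H+\rho^n\phi_E$ is strictly decreasing there, and the claim follows from Theorem \ref{thm:main}.

\textbf{Case 2.} Choose $\hK_E<u<u'<\hK_H$ such that $h_E>h_H$ on $[\hK_E,u']$. Then $\rho<1$ is strictly decreasing on this interval. On $[0,u']$, the derivative $G_n'$ has the sign of $o-R_n$, where $R_n=-\rho^n\phi_E/\phi_H$.

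For large $n$ we have $R_n(u)>R_n(u')>0$. So $M_n=\max_{[0,u']}R_n$ exceeds $R_n(u')$ and is attained at some $u^*<u'$. If $o=M_n$, then $G_n'\ge0$ on $[0,u']$ and $G_n'(u')>0$, so
\[G_n(u')>\max_{[0,u^*]}G_n .\]
This strict inequality persists for all $o$ slightly below $M_n$. For such $o$ we have $G_n'(u^*)<0$. The smallest root therefore lies in $[0,u^*]$ and does not maximize $G_n$.

Since $M_n\to0$, these priors satisfy the cost condition when $n$ is large. By \eqref{eq:tilt}, equation \eqref{eq:foc} also has a root for each smaller index, so the smallest-root policy reaches stage $n$. Theorem \ref{thm:main} shows that it is not optimal.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:ext}}
\subsubsection{Proof of Theorem \ref{thm:reverse}}
Assume DRB throughout. In this proof an immediate brainstorm from $s$ is recorded as the threshold $\us$. A policy then returns to an old approach exactly when it has an \emph{ascent}, meaning an index $n$ with $K_n<K_{n+1}$.

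I use two facts about a single type. If $u\le\hK_\theta$, then $A(u)\le A(\hK_\theta)\le L^*$. Also $\eta(u)\ge r/L^*$, because $\eta(u)\ge\eta(K)\ge r(1-X(K))/A(K)$ for every positive $K$ between $u$ and $\hK_\theta$.

\begin{lemma}\label{lem:pair}
If $\hK_\theta<\hK_{\theta'}$ and $u\in[\hK_\theta,\hK_{\theta'}]$ is finite, then
\[\eta_\theta(u)\le\frac r{L^*_\theta}\le\eta_{\theta'}(u)\qquad\text{and}\qquad\frac{A_\theta(u)}{L_\theta^*}+X_\theta(u)\le\frac{X_\theta(u)}{X_{\theta'}(u)} .\]
\end{lemma}
\begin{proof}
DRB gives $X_\theta\ge X_{\theta'}$ and $A_\theta\ge A_{\theta'}$, so $L_\theta^*\ge L_{\theta'}^*$. The first claim follows. The function $A_\theta/L_\theta^*+X_\theta$ equals $1$ at $\hK_\theta$ and has derivative $X_\theta(r/L_\theta^*-\eta_\theta)$. Hence
\[\frac{A_\theta(u)}{L_\theta^*}+X_\theta(u)\le1+\int_{\hK_\theta}^u\Big(\frac r{L_\theta^*}-\eta_\theta\Big)\le\exp\int_{\hK_\theta}^u(\eta_{\theta'}-\eta_\theta)\le\frac{X_\theta(u)}{X_{\theta'}(u)} .\qedhere\]
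\end{proof}

\begin{lemma}\label{lem:Z}
Fix $b\in(0,\infty)$. Let $Z_\theta$ be either
\[\text{(a)}\quad\eta_\theta(b)L_\theta^*-r\qquad\text{or}\qquad\text{(b)}\quad\phi_\theta(v)-\big(h_\theta(v)-h_\theta(b)\big)L_\theta,\]
where $0\le v\le b$ and $L_\theta\ge L_\theta^*$. If $g(b;s)<0$, then $\E[\Pi(s\vee b)X(b)Z]<0$.
\end{lemma}
\begin{proof}
Call $\theta$ \emph{patient} if $\hK_\theta\ge b$, so that $\phi_\theta(b)\ge0$. I first bound $Z$ using \eqref{eq:dphi}.

In case (a), a patient type has $Z\le\phi(b)/(1-X(b))$, since $L^*\le A(b)/(1-X(b))$. Any other type has
\[Z=-L^*\big(h(\hK)-h(b)\big)\le L^*\phi(b)/A(b)<0 .\]

In case (b), $Z=\phi(b)+\int_v^b(A-L)\,|\mathrm dh|$, so a patient type has $Z\le\phi(b)$. For any other type, let $k=\max\{v,\hK\}$. Then $\phi(k)\le0$, and
\[Z\le\phi(k)-L^*\big(h(k)-h(b)\big),\qquad\phi(b)\ge\phi(k)-A(b)\big(h(k)-h(b)\big).\]
It follows that $Z\le\min\{1,L^*/A(b)\}\,\phi(b)<0$.

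If no type is patient, then $Z<0$ everywhere and the proof is complete. Otherwise let $\kappa\in(0,1)$ be the supremum of $X_\theta(b)$ over patient types. By DRB and Lemma \ref{lem:pair}, every other type has
\[X(b)\ge\kappa\qquad\text{and}\qquad\frac{X(b)L^*}{A(b)}\ge\frac{\kappa}{1-\kappa} .\]
Hence every type satisfies $X(b)Z\le C\phi(b)$, with $C=\kappa/(1-\kappa)$ in case (a) and $C=\kappa$ in case (b). Multiply by $\Pi(s\vee b)$ and take expectations.
\end{proof}

Define an auxiliary problem $P_M$ as follows. The $M$th brainstorm, if it occurs, ends the problem, and its cost and all later losses are replaced by $\E[\Pi_\theta L_\theta^*]$ at the state then reached. An optimal threshold policy for $P_M$ exists by the proof of Lemma \ref{lem:equal}.

\begin{lemma}\label{lem:last}
In the original problem and in each $P_M$, an optimal threshold policy cannot have a last ascent.
\end{lemma}
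\begin{proof}
Let $a=K_n<K_{n+1}=b$ be the last ascent, and let $s$ be the state at the start of stage $n$. By Lemma \ref{lem:sum}(i), $a$ maximizes $G(\cdot;s)$ on $[0,b]$. Since $a\ge\us$, this and \eqref{eq:positive} give $a>0$ and $g(a;s)\le0$. In particular, the set $H=\{\theta:\hK_\theta\le a\}$ has positive probability.

\textbf{Step 1: $g(u;s)<0$ for every finite $u>a$.} This is clear if no type has $\hK_\theta\ge u$. Otherwise let
\[D=\frac{\Pi(s\vee u)}{\Pi(s\vee a)}=\exp\Big(-\int_a^um_s\eta\Big),\]
and let $d>0$ be the supremum of $D$ over types with $\hK_\theta\ge u$. Lemma \ref{lem:pair} gives $D\ge d$ on $H$. There are three kinds of type. On $H$, we have $\phi(u)<\phi(a)\le0$ and $D\ge d$. If $\hK_\theta\ge u$, then $0\le\phi(u)\le\phi(a)$ and $D\le d$. For the remaining types, $\phi(u)<0<\phi(a)$. So $D\phi(u)\le d\phi(a)$ for every type, strictly on $H$. Hence $g(u;s)<d\,g(a;s)\le0$.

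\textbf{Step 2: The choice of $b$ can be improved.} At level $u>a$ in stage $n+1$, the value of $\Pi$ is $w(u)=\Pi(s\vee u)X(u)$.

Suppose first that stage $n+1$ is the last stage of $P_M$. The derivative of the loss in its threshold $u$ is $-(m_s(u)+1)\,\E[w(u)(\eta(u)L^*-r)]$. By Step 1 and Lemma \ref{lem:Z}(a), this is positive for all $u>a$. So $b>a$ is not optimal. From now on, suppose that stage $n+1$ is not the last stage of $P_M$.

Suppose $b=\infty$. Lemma \ref{lem:Z}(b), with both levels equal to $u$, gives $\E[w(u)\phi(u)]<0$ for all $u>a$. So $G(u;(s\vee a,0))>0$, and one more brainstorm lowers the loss.

Finally, suppose $b<\infty$, and let $v=K_{n+2}\le b$. After stage $n+1$ the policy never returns to an old approach. Its remaining loss for type $\theta$ is therefore $w(b)L$, where $L=A(v)+X(v)L'$ and $L'$ depends only on the later stages. Since $A\ge L^*(1-X)$ at every threshold, telescoping gives $L\ge L^*$.

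If $v=b$, interchange the last $\epsilon$ of stage $n+1$ with stage $n+2$. By \eqref{eq:swap}, optimality requires $\E[w(b)\phi(b)]\ge0$. This contradicts Step 1 and Lemma \ref{lem:Z}(b).

If $v<b$, shorten stage $n+1$ by $\epsilon$ and work $\epsilon$ longer on approach $n+2$, leaving the work on later approaches unchanged. The derivative of type $\theta$'s loss at $\epsilon=0$ is
\[w(b)\big[\eta(b)L-r+X(v)\big(r-\eta(v)L'\big)\big]=w(b)\big[\phi(v)-(h(v)-h(b))L\big].\]
The change can be made in two steps. First perform the interchange \eqref{eq:swap}. Then redirect the postponed work to approach $n+2$, which has a weakly higher hazard, so this cannot raise the loss. The difference quotients are thus bounded above uniformly in $\theta$. By Fatou's lemma, optimality requires the derivative to have nonnegative expectation. This again contradicts Step 1 and Lemma \ref{lem:Z}(b).
\end{proof}

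\begin{proof}[Proof of Theorem \ref{thm:reverse}]
Fix a state. The problem $P_M$ has finitely many stages, so by Lemma \ref{lem:last} its optimal thresholds are nonincreasing. Following an optimal policy of the original problem shows that the value of $P_M$ is at most the minimal loss plus $o(1)$, because $L^*\le1+c$.

Pass to a subsequence along which each threshold converges in $[0,\infty]$. The limit is nonincreasing. Its loss up to any given brainstorm is the limit of the corresponding losses in $P_M$, so it is optimal. Thus from every state some optimal policy has no ascent.

Now suppose that some optimal policy has $K_n<K_{n+1}$. If $K_{n+1}=\infty$, this is a last ascent. Otherwise, replace the continuation from the start of stage $n+2$ by an optimal one with no ascent. The result is an optimal policy whose last ascent is at $n$ or $n+1$. Both cases contradict Lemma \ref{lem:last}.

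For nonincreasing thresholds from the initial state, the sum displayed in the theorem equals $c+\Loss$. This proves the last assertion.
\end{proof}

Corollary \ref{cor:two} follows because strict DRP holds when $\hK_H>\hK_E$, and DRB holds otherwise.

\subsubsection{Proof of Theorem \ref{thm:any}}
\begin{proof}
Let $\alpha=\min_ja_j/2$, and assume without loss that $\varepsilon<\alpha$. Let $\bar h=r(1-c)/c$ and fix $\lambda>\bar h$. Choose $\nu_j\in(0,1)$ so that $\tilde S_j(K)=1-\nu_j+\nu_je^{-\lambda K}$ has hazard $\bar h$ at $a_j$. For small $\xi>0$, give type $j\in\{1,\dots,N\}$ prior weight proportional to $\xi^{j^2/2}$ and survival function
\[S_j(K)=(1-\xi^{N+1-j})\,e^{-K/\xi}+\xi^{N+1-j}\,\tilde S_j(K).\]
Its success rates are $1/\xi$, $\lambda$ and $0$. For small $\xi$, the mass of type $j$ on $\{0,\lambda\}$ is less than the mass of type $j+1$ on $\{0\}$. So the rate distributions are ordered by first-order stochastic dominance.

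Three facts hold as $\xi\to0$.
\begin{enumerate}
\item Consider a state with $n\le N$ approaches, all with effort at least $\alpha$. The posterior weight of type $j$ is proportional to a quantity of order $\xi^{j^2/2+n(N+1-j)}$. The exponent is $(j-n)^2/2$ plus a term free of $j$. So the posterior of type $n$ tends to one, uniformly over such states.
\item At each $K>0$, $h_j(K)$ converges to the hazard of $\tilde S_j$. By monotonicity there is $\gamma>0$ such that, for small $\xi$, $h_j\ge\bar h+\gamma$ on $[0,a_j-\varepsilon/2]$ and $h_j\le\bar h-\gamma$ on $[a_j+\varepsilon/2,\infty)$.
\item Brainstorming and working on the new approach forever has loss $A_j(\infty)\to c$ for each type. Call this plan the \emph{restart}.
\end{enumerate}

Measure each type's loss relative to its current value of $\Pi$. Working for time $T$ at efforts $u(t)$ and then incurring a loss of $c$ gives type $j$ the loss
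\[c+c\int_0^TP(t)\big(\bar h-h_j(u(t))\big)\dd t,\qquad P(t)=e^{-\int_0^t\eta_j(u(t'))\dd t'} .\]
By fact 2, there is a $\beta>0$, independent of $\xi$, with the following properties for $T\ge\varepsilon/2$. This loss is at most $c-\beta$ if the efforts stay below $a_j-\varepsilon/2$. It is at least $c+\beta$ if they stay above $a_j+\varepsilon/2$.

Take an optimal policy, and suppose it reaches stage $n\le N$. Brainstorming costs every type at least $c$. If $K_n<\alpha$, then working for $\varepsilon/2$ more on a least-worked approach and then restarting costs every type at most $c-\beta+o(1)$. So $K_n\ge\alpha$ for small $\xi$, and fact 1 applies.

If $K_n<a_n-\varepsilon$, the same deviation costs type $n$ at most $c-\beta+o(1)$ and every other type at most $1+c$. By fact 1 it is an improvement.

If $K_n>a_n+\varepsilon$, consider the moment in stage $n$ at which the level is $a_n+\varepsilon/2$. Continuing costs type $n$ at least $c+\beta$, while the restart costs every type $c+o(1)$. By fact 1 the restart is an improvement.

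Hence $|K_n-a_n|\le\varepsilon$, and the policy reaches stage $n+1$. All the estimates are uniform over optimal policies, so one sufficiently small $\xi$ works for every $n\le N$.
\end{proof}

\end{document}
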